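\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\vac}{\mathbf 1}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cY}{\mathcal Y}
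\newcommand{\bg}{\mathbf g}
\newcommand{\tW}{\widetilde W}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Tensor categories of $M(1)^G$]{Tensor categories of reductive orbifolds of Heisenberg vertex operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M(1)$ be the Heisenberg vertex operator algebra on a quadratic space $\h$ of any dimension, and let $G$ be any reductive subgroup of $O(\h)$. We prove that the category of $C_1$-cofinite $M(1)^G$-modules is braided tensor equivalent to the Drinfeld category of finite dimensional $G$-integrable modules for the double extension $\g\oplus\h\oplus\g^*$. In particular it is a ribbon category whose objects have finite length, and we obtain its simple objects, their extensions and their fusion products. For $\dim\h=1$ and $G=\Z_2$ this recovers a theorem of Adamovi\'c, Lin and Yang. When $\dim G>0$, the category contains modules that are twisted by an infinitesimal element of $G$.

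The hypothesis on $G$ is optimal. For an arbitrary group $\Gamma$ of automorphisms, the category of $C_1$-cofinite $M(1)^\Gamma$-modules is rigid if and only if $M(1)^\Gamma$ is simple, and this happens exactly when $M(1)^\Gamma$ is a reductive orbifold.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

\subsection{Tensor categories of $M(1)^G$-modules}
Beyond the $C_2$-cofinite setting, the natural domain of the fusion product for a vertex operator algebra $V$ is the category $\cC_1(V)$ of $C_1$-cofinite grading-restricted generalized modules. Miyamoto showed that it is closed under fusion (\cite{Miy}), and Huang showed that it is always braided monoidal (\cite{H2}). McRae recently proved that it is a ribbon category if $V$ is simple and self-contragredient and $\cC_1(V)$ is closed under contragredients (\cite{M3}). These results leave open what the objects of $\cC_1(V)$ are, and the closure hypothesis has to be checked by other means.

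Adamovi\'c, Lin and Yang determined $\cC_1(V)$ for the $\Z_2$-orbifold $M(1)^+$ of the Heisenberg vertex operator algebra of rank one (\cite{ALY}). They proved that it consists of the finite length modules with composition factors $M(1)^\pm$ and $M(1,\lambda)$, that it is rigid, and that it is a $\Z_2$-equivariantization of a category of $M(1)$-modules. Their proof depends on the classification of all irreducible $M(1)^+$-modules (\cite{DN}) and on Abe's calculations with explicit generators (\cite{Abe}). Strong finite generation is known for all reductive orbifolds of $M(1)$ by Linshaw (\cite{L}), and for finite orbifolds much more generally by Riesen (\cite{R}). However, we know of no description of $\cC_1$ for the other non-trivial orbifolds of $M(1)$.

In this paper we describe $\cC_1(M(1)^G)$ in every rank and for every reductive subgroup $G$ of the full automorphism group $O(\h)$. The result of \cite{ALY} suggests that the answer should be the category of finite dimensional $G$-equivariant $\h$-modules. This turns out to be correct only for finite $G$. In general the zero modes of $\h$ fail to commute, and one needs the Lie algebra
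\[
\fd=\g\oplus\h\oplus\g^*,\qquad \langle[a,b],X\rangle=(Xa,b)\quad(a,b\in\h,\ X\in\g),
\]
which is the double extension of $\h$ by $\g=\operatorname{Lie}G$ in the sense of Medina and Revoy (\cite{MR}). We give it the invariant form
\begin{equation}\label{eq:B}
B(X+a+\xi,\,X'+b+\eta)=\tfrac12\tr_\h(XX')+(a,b)+\langle\xi,X'\rangle+\langle\eta,X\rangle .
\end{equation}
Let $\cD$ be the category of finite dimensional $(\fd,G)$-modules with the Knizhnik--Zamolodchikov associator and braiding attached to $B$ (see Section \ref{sec:D}). Our main result is the following.

\begin{theorem}\label{thm:main}
For every $\h$ and every reductive subgroup $G\subset O(\h)$, there is a twist-preserving equivalence of braided tensor categories
\[
\cF:\cD\longrightarrow\cC_1(M(1)^G),\qquad \cF(E)=\big(S(\h\otimes t^{-1}\C[t^{-1}])\otimes E\big)^G .
\]
\end{theorem}

For example, if $G=SO(2)$ and $\dim\h=2$, then $\fd$ is the Nappi--Witten Lie algebra (\cite{NW}). If $G=O(\h)$, then $\h\oplus\g^*=\h\oplus\Lambda^2\h$ is the free two-step nilpotent Lie algebra on $\h$.

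\subsection{Rigidity and fusion products}
Let $\fz=\h^\g$ be the space of vectors with finite $G$-orbit. For $\lambda\in\fz$ with stabilizer $G_\lambda$ and a finite dimensional $G_\lambda$-module $\rho$, set
\[
M(\lambda,\rho)=(M(1,\lambda)\otimes\rho)^{G_\lambda}.
\]

\begin{theorem}\label{thm:fusion}
Let $G\subset O(\h)$ be reductive.
\begin{itemize}
\item[(1)] The irreducible $C_1$-cofinite $M(1)^G$-modules are the $M(\lambda,\rho)$ with $\rho$ irreducible. Two of them are isomorphic exactly when the pairs $(\lambda,\rho)$ are $G$-conjugate.
\item[(2)] $\cC_1(M(1)^G)$ is the category of all finite length modules with these composition factors. It is a ribbon category, with duals given by contragredients.
\item[(3)] We have
\[
M(\lambda,\rho)\boxtimes M(\mu,\sigma)\cong\bigoplus_{g\in G_\lambda\backslash G/G_\mu}
M\Big(\lambda+g\mu,\ \Ind_{G_\lambda\cap G_{g\mu}}^{G_{\lambda+g\mu}}(\rho\otimes{}^g\sigma)\Big).
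\]
\item[(4)] For irreducible $\rho$ and $\sigma$, $\Ext^1(M(\lambda,\rho),M(\lambda,\sigma))\cong\Hom_{G_\lambda}(\h\otimes\rho,\sigma)$. There are no extensions between modules belonging to different orbits in $\fz$.
\end{itemize}
\end{theorem}

For $G=\{\pm1\}$, this says that the classification, rigidity and fusion rules of \cite{ALY} hold for $M(1)^+$ in every rank. The next theorem shows that no further orbifolds have a rigid category.

\begin{theorem}\label{thm:sharp}
For an arbitrary subgroup $\Gamma\subset O(\h)$, the following are equivalent:
\begin{itemize}
\item[(1)] $\cC_1(M(1)^\Gamma)$ is rigid;
\item[(2)] $M(1)^\Gamma$ is simple;
\item[(3)] $M(1)^\Gamma=M(1)^G$ for a reductive subgroup $G\subset O(\h)$.
\end{itemize}
\end{theorem}

We do not describe the non-rigid categories that arise when these conditions fail.

\subsection{Strategy and related work}
To construct $\cF$, we realize $M(1)^G$ inside the affine vertex operator algebra of $\fd$ as the $G$-invariant part of the commutant of the currents $\g\oplus\g^*$. Intertwining operators for the affine algebra are governed by the Knizhnik--Zamolodchikov equations, as in \cite{KL}. We show that they descend to $M(1)^G$ by an argument modelled on the no-ghost theorem.

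To prove that $\cF$ is essentially surjective, we induce a $C_1$-cofinite module $W$ to $M(1)$. The induced module is twisted by a point of $G$ with values in a commutative ring $R$, and a priori it need not be lower bounded. The key observation is that $C_1$-cofiniteness allows only $n+O(1)$ Heisenberg modes in a vector of $W$ of weight $n$. Comparing this bound with the powers of certain quadratic operators forces $R$ to be Artinian and the twist to be infinitesimal. No classification of irreducible $M(1)^G$-modules is used.

Several ingredients come from earlier work. Reading off a twist from the monodromy goes back, for finite groups, to Kirillov and McRae (\cite{Ki}, \cite{M2}). Logarithmic twisted modules, including their non-commuting zero modes, were studied by Bakalov and Sullivan (\cite{Ba}, \cite{BS}). The subalgebra generated by the currents $\h\oplus\g^*$ is an instance of the coupling to a large center of Feigin and Lentner (\cite{FL}), and gauge transformations of twisted modules are treated by Iwane (\cite{I}). Section \ref{sec:cof} combines Linshaw's method with the deformation argument of \cite{CMR} and \cite{ALY}.

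\section{Preliminaries}

\subsection{Orbifolds of the Heisenberg vertex operator algebra}
Let $\h$ be a complex vector space of dimension $d\ge1$ with a non-degenerate symmetric form and an orthonormal basis $a_1,\dots,a_d$. For a Lie algebra $\fa$ we write $y(n)=y\otimes t^n$, and we denote by $\fa_{<0}$, $\fa_{>0}$, $\fa_{\geq0}$ the spans of the modes in the indicated ranges. We abbreviate $H=M(1)$ and identify $a\in\h$ with $a(-1)\vac$. As a vector space $H=S(\h_{<0})$, so it has a polynomial degree as well as a weight grading.

Until Section \ref{sec:sharp}, $G\subset O(\h)$ is a reductive algebraic subgroup with identity component $G^\circ$, and
\[
V=H^G,\qquad \cC=\cC_1(V).
\]
All $G$-modules are rational. For $\rho$ in the category $\Rep G$ of finite dimensional $G$-modules, put $H_\rho=(H\otimes\rho)^G$. Then $H=\bigoplus_\rho\rho^*\otimes H_\rho$, summed over the irreducible $\rho$. The $G$-module $\h$ is faithful and self-dual, and all its tensor powers occur in $H$. Hence $H_\rho\neq0$ whenever $\rho\neq0$.

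\subsection{$C_1$-cofinite modules and their tensor products}
Unless stated otherwise, modules are grading-restricted generalized modules, and intertwining operators may be logarithmic. An intertwining operator is \emph{surjective} if its coefficients span the target. A module $W$ for a vertex operator algebra $U$ is \emph{$C_1$-cofinite} if
$C_1(W)=\operatorname{span}\{u_{(-1)}w\mid \wt u>0,\ w\in W\}$
has finite codimension. This property passes to quotients and extensions, and it implies that $W$ is finitely generated. We use the following results.

\begin{theorem}\label{thm:MH}
Let $U$ be a vertex operator algebra of CFT type.
\begin{itemize}
\item[(1)] \textup{(\cite{Miy})} If $W_1$, $W_2$ are $C_1$-cofinite and there is a surjective intertwining operator of type $\binom{W_3}{W_1\,W_2}$, then $W_3$ is $C_1$-cofinite.
\item[(2)] \textup{(\cite{H2})} $\cC_1(U)$ is a braided monoidal category with unit $U$ and twist $e^{2\pi iL(0)}$. The product $W_1\boxtimes W_2$ is the target of a universal, surjective intertwining operator $\cY_\boxtimes$. The braiding and the associativity isomorphism are given by
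\begin{align*}
\cY_\boxtimes(w_1,x)w_2&\mapsto e^{xL(-1)}\cY_\boxtimes(w_2,e^{\pi i}x)w_1,\\
\cY_\boxtimes(w_1,z_1)\cY_\boxtimes(w_2,z_2)w_3&\mapsto\cY_\boxtimes(\cY_\boxtimes(w_1,z_1-z_2)w_2,z_2)w_3,
\end{align*}
where $z_1>z_2>z_1-z_2>0$ are real.
\end{itemize}
\end{theorem}

Matrix coefficients of products converge for $|z_1|>|z_2|>0$ and extend to multivalued analytic functions on the region $z_1z_2(z_1-z_2)\neq0$. This follows from the differential equations of \cite{H1}. Indeed, by the Jacobi identity, the coefficients whose dual vector has bounded weight span a finitely generated $\C[z_1^{\pm1},z_2^{\pm1},(z_1-z_2)^{-1}]$-module that is closed under differentiation. The braided monoidal structure extends to arbitrary direct sums of objects of $\cC_1(U)$ (cf. \cite{MN}).

\begin{lemma}\label{lem:surj}
Let a reductive group $G$ act on $U$, and let $\cY$ be a surjective $G$-equivariant intertwining operator of type $\binom{M_3}{M_1\,M_2}$ among $G$-equivariant $U$-modules. If a graded subspace $S\subset M_1^G$ generates $M_1$, then the coefficients of $\cY(S,x)M_2^G$ span $M_3^G$.
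\end{lemma}
\begin{proof}
Let $\ell\in M_3'$, and suppose that $\langle\ell,\cY(w,x)M_2\rangle=0$. Weak commutativity gives $\langle\ell,Y(u,x_1)\cY(w,x)M_2\rangle=0$ for $u\in U$. The Jacobi identity then gives $\langle\ell,\cY(u_{(n)}w,x)M_2\rangle=0$. So such vectors $w$ form a submodule, and therefore the coefficients of $\cY(S,x)M_2$ span $M_3$. Now project onto $G$-invariants.
\end{proof}

The next lemma is a version of the principle that surjective Galois maps are bijective (cf. \cite{Sch}, \cite{M1}).

\begin{lemma}\label{lem:galois}
Let $\cG$ be a lax monoidal functor from a rigid monoidal category to $\cC_1(U)$, with $\cG(1)=U$. If all the structure maps $J_{E,E'}:\cG(E)\boxtimes\cG(E')\to\cG(E\otimes E')$ are surjective, then they are isomorphisms.
\end{lemma}
\begin{proof}
We suppress the associativity constraints. Put $P=\cG(E)$, $P^\vee=\cG(E^*)$, $N=\cG(E')$ and $\epsilon=\cG(\mathrm{ev})J_{E^*,E}$. Choose $u\in P\boxtimes P^\vee$ with $J_{E,E^*}(u)=\cG(\mathrm{coev})\vac$. By the zigzag identity, $1_P\boxtimes\epsilon$ sends $\cY_\boxtimes(u,x)w$ to $Y(\vac,x)w=w$ for $w\in P$. By associativity, $f=1_P\boxtimes\epsilon\boxtimes1_N$ then sends $\cY_\boxtimes(u,z_1)\cY_\boxtimes(w,z_2)n$ to $\cY_\boxtimes(w,z_2)n$. Comparing coefficients,
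\[
f(\cY_\boxtimes(u,x)k)=k\qquad(k\in P\boxtimes N).
\]
On the other hand, $\epsilon\boxtimes1_N=\cG(\mathrm{ev}\otimes1)J_{E^*,E\otimes E'}(1\boxtimes J_{E,E'})$, so $f$ factors through $1_{P\boxtimes P^\vee}\boxtimes J_{E,E'}$. Hence $J_{E,E'}(k)=0$ forces $k=0$.
\end{proof}

\subsection{The double extension and its Drinfeld category}\label{sec:D}
Let $\fn=\h\oplus\g^*$ be the Lie algebra in which $\g^*$ is central and $\langle[a,b],X\rangle=(Xa,b)$, and let $\fd=\g\ltimes\fn$. Since $\g$ acts faithfully on $\h$, we have $[\h,\h]=\g^*$. The form \eqref{eq:B} is non-degenerate and invariant under $\fd$ and $G$. In terms of dual bases $X_\alpha$ of $\g$ and $\xi^\alpha$ of $\g^*$, its inverse is
\[
\Omega=\sum_ia_i\otimes a_i+\sum_\alpha(X_\alpha\otimes\xi^\alpha+\xi^\alpha\otimes X_\alpha)-\frac12\sum_{\alpha,\beta}\tr_\h(X_\alpha X_\beta)\,\xi^\alpha\otimes\xi^\beta .
\]
Let $Q\in U(\fd)$ be the corresponding Casimir element.

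The objects of $\cD$ are finite dimensional $G$-modules $E$ with a $G$-equivariant action of $\fn$. They become $\fd$-modules by differentiating the $G$-action. We have $\h=\fz\oplus\g\h$, and $\fz$ is central in $\fd$. The solvable ideal $\fu=\g\h\oplus\g^*$ lies in $[\fd,\fd]$. So it kills every finite dimensional simple $\fd$-module, and $\fu^kE=0$ for $k\gg0$. By Clifford theory, the simple objects of $\cD$ are
\[
E(\lambda,\rho)=\Ind_{G_\lambda}^G(\C_\lambda\otimes\rho),\qquad\lambda\in\fz,\quad\rho\in\Rep G_\lambda\text{ irreducible},
\]
with $(\lambda,\rho)$ taken up to $G$-conjugacy.

Write $\Omega=\Omega^\fz+\Omega'$, where $\Omega^\fz\in\fz\otimes\fz$ and $\Omega'\in\fu\otimes\fd+\fd\otimes\fu$. On $E_1\otimes E_2\otimes E_3$, all sufficiently long products of the operators $\Omega'_{ij}$ vanish. Hence the equation
\begin{equation}\label{eq:KZ}
\frac{d\Psi}{dz}=\Psi\Big(\frac{\Omega'_{23}}{z}+\frac{\Omega'_{12}}{z-1}\Big)
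\end{equation}
has unique solutions $\Psi_0=z^{\Omega'_{23}}(1+O(z))$ and $\Psi_1=(1-z)^{\Omega'_{12}}(1+O(1-z))$ on $(0,1)$. Set
\[
\Phi=\Psi_1\Psi_0^{-1}:E_1\otimes(E_2\otimes E_3)\to(E_1\otimes E_2)\otimes E_3,\qquad c=\mathrm{flip}\circ e^{\pi i\Omega},\qquad\theta=e^{\pi iQ}.
\]
Here $\Phi$ is Drinfeld's associator, in the sign convention appropriate to coinvariants, and its defining series terminates. These data make $\cD$ a braided tensor category (\cite{Dr}).

The zigzag maps formed from the usual evaluation and coevaluation are congruent to the identity modulo $\fu U(\fd)$, so they are invertible. Thus $\cD$ is rigid after a correction of the coevaluation. It is ribbon because $Q$ is fixed by the antipode. If $G$ is finite, then $\fd=\h$ and $\Phi=1$.

\section{$C_1$-cofiniteness of the modules $M(\lambda,\rho)$}\label{sec:cof}

\begin{proposition}\label{prop:cof}
For $\lambda\in\fz$ and irreducible $\rho\in\Rep G_\lambda$, the $V$-module $M(\lambda,\rho)$ is irreducible and $C_1$-cofinite.
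\end{proposition}
\begin{proof}
Irreducibility is proved as in \cite{DLM}. We have $M(\lambda,\rho)=N^G\neq0$, where the $H$-module $N=\Ind_{G_\lambda}^G(M(1,\lambda)\otimes\rho)$ has no proper nonzero $G$-stable submodule. For $0\ne w\in N^G$, the vectors $u_{(n)}w$ with $u\in H$ span such a submodule (\cite[Proposition 4.5.6]{LL}), so they span $N$. Projecting onto invariants shows that $w$ generates $N^G$ over $V$.

For cofiniteness, note that if $u\in H$ is homogeneous in the polynomial degree, then $u_{(-1)}$ acts on $H$ as multiplication by $u$ up to terms of lower degree.

\emph{Step 1.} Put $O=O(\h)$ and $A=H^O$. We show that $P=(H\otimes\h)^O$ is $C_1$-cofinite over $A$. By the first fundamental theorem for $O$, the space $P/C_1(P)$ is spanned by the vectors $\alpha_n=\sum_ia_i(-n)\vac\otimes a_i$, $n\geq1$. Since $L(-1)\alpha_n=n\alpha_{n+1}$ and $L(-1)$ preserves $C_1(P)$, it suffices to find one $\alpha_n$ in $C_1(P)$.

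For odd $n$, put $j^n=\sum_ia_i(-n)a_i(-1)\vac\in A$. Skew-symmetry gives $j^n_{(0)}\alpha_1=2n\alpha_{n+1}$. By Linshaw's theorem, $A$ is strongly finitely generated (\cite{L}). So for large $n$, $j^n$ is a sum of vectors $L(-1)u$ and $u_{(-1)}v$, with $u,v\in A$ of positive weight. The $0$-th mode of $L(-1)u$ vanishes, and
\[
(u_{(-1)}v)_{(0)}=\sum_{k\geq0}\big(u_{(-1-k)}v_{(k)}+v_{(-1-k)}u_{(k)}\big)
\]
has image in $C_1(P)$. Thus $\alpha_{n+1}\in C_1(P)$.

\emph{Step 2.} For any reductive $G$ and $\rho\in\Rep G$, the subspace $H_\rho$ generates the $H$-module $H\otimes\rho$. Indeed, it generates a submodule $H\otimes\rho_0$ with $H_{\rho/\rho_0}=0$. By Lemma \ref{lem:surj}, the vertex operator of $H$ therefore induces a surjective intertwining operator of type $\binom{H_{\rho\otimes\sigma}}{H_\rho\,H_\sigma}$. Apply this to $O$. By Step 1 and Theorem \ref{thm:MH}(1), $(H\otimes\h^{\otimes k})^O$ is $C_1$-cofinite over $A$ for all $k$. Hence so is every $O$-isotypic component of $H$.

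\emph{Step 3.} We show that $H_\rho$ is $C_1$-cofinite over $V$. By Weyl's polarization theorem (\cite{W}), the module of covariants $(S(\h_{<0})\otimes\rho)^G$ is spanned by polarizations of covariants of $d$ copies of $\h$. The latter form a finitely generated module over the invariants. So $(S(\h_{<0})\otimes\rho)^G$ is generated over $S(\h_{<0})^G$ in bounded polynomial degree. It follows that
\[
H_\rho=C_1(H_\rho)+(N\otimes\rho)^G
\]
for a finite sum $N$ of $O$-isotypic components of $H$. The $A$-module $(N\otimes\rho)^G$ is a direct summand of $N\otimes\rho$, so it is $C_1$-cofinite over $A\subset V$. This proves the claim.

\emph{Step 4.} For $\lambda\in\fz$ and $\tau\in\Rep G^\circ$, consider the $V$-module $N(\lambda,\tau)=(M(1,\lambda)\otimes\tau)^{G^\circ}$. By Step 3, $N(0,\tau)\cong H_{\Ind\tau}$ is $C_1$-cofinite. The $N(\lambda,\tau)$ share one underlying graded space, on which the action of $V$ depends polynomially on $\lambda$. For each large $n$, the condition that $C_1$ fills the degree $n$ subspace is Zariski open and holds at $\lambda=0$. So $N(\lambda,\tau)$ is $C_1$-cofinite for $\lambda$ outside a countable union of proper subvarieties of $\fz$.

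Given any $\lambda\in\fz$, we can therefore choose $\mu$ such that $N(\lambda-\mu,\C)$ and $N(\mu,\tau)$ are both $C_1$-cofinite. By Lemma \ref{lem:surj}, the usual intertwining operator among Fock modules induces a surjective one of type $\binom{N(\lambda,\tau)}{N(\lambda-\mu,\C)\ N(\mu,\tau)}$. Hence $N(\lambda,\tau)$ is $C_1$-cofinite. Finally, $M(\lambda,\rho)$ is a direct summand of $N(\lambda,\rho|_{G^\circ})$.
\end{proof}

Step 2 and Lemma \ref{lem:galois} give the following instance of McRae's theorem on compact orbifolds (\cite{M1}).

\begin{corollary}\label{cor:RepG}
The vertex operator of $H$ induces isomorphisms $H_\rho\boxtimes H_\sigma\cong H_{\rho\otimes\sigma}$, which make $\rho\mapsto H_\rho$ a braided monoidal functor $\Rep G\to\cC$.
\end{corollary}

\section{A braided tensor functor from the Drinfeld category}

\subsection{The affine vertex operator algebra of $\fd$}
Denote the Killing form of a Lie algebra $\fa$ by $\kappa_\fa$. Suppose $\kappa$ is an invariant form on $\fa$ such that $\kappa+\frac12\kappa_\fa$ is non-degenerate, with dual bases $y_j$, $y^j$. Then the universal affine vertex algebra $V^\kappa(\fa)$ has the Sugawara conformal vector $\omega_\fa=\frac12\sum_jy_j(-1)y^j(-1)\vac$, for which the currents are primary of weight one (\cite{NW}, \cite{FS}).

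We take $\fa=\fd$ and $\kappa=B-\frac12\kappa_\fd$. The form $\kappa_\fd$ vanishes on $\fn$ and equals $2\kappa_\g+\tr_\h$ on $\g$. Hence
\[
\kappa(X+a+\xi,\,X'+b+\eta)=-\kappa_\g(X,X')+(a,b)+\langle\xi,X'\rangle+\langle\eta,X\rangle .
\]
For $E\in\cD$, let $\widehat E$ be the generalized Verma module for $V^\kappa(\fd)$ induced from $E$. It is $G$-equivariant and graded by degree, and $L(0)$ acts in degree $n$ as $n+\frac12\widehat Q$. Here $\widehat f$ denotes the map induced by a homomorphism $f$.

The next proposition follows the familiar pattern for simple Lie algebras at generic level. Since $\fd$ is not reductive in general, we give the proof in Appendix \ref{app}.

\begin{proposition}\label{prop:affine}
If $E$ is simple, then $\widehat E$ has no proper nonzero $G$-stable submodule. For $E,E'\in\cD$, there are surjective $G$-equivariant intertwining operators $\cY=\cY_{E,E'}$ of type $\binom{\widehat{E\otimes E'}}{\widehat E\ \ \widehat{E'}}$. They are natural in $E$ and $E'$, the operator $\cY_{\C,E'}$ is the module action, and
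\begin{align}
\widehat c\,\cY(w_1,x)w_2&=e^{xL(-1)}\cY(w_2,e^{\pi i}x)w_1,\label{eq:skew}\\
\widehat\Phi\,\cY(w_1,z_1)\cY(w_2,z_2)w_3&=\cY(\cY(w_1,z_1-z_2)w_2,z_2)w_3\label{eq:assoc}
\end{align}
for $z_1>z_2>z_1-z_2>0$.
\end{proposition}

\subsection{$M(1)^G$ as a coset}
Consider the subalgebra $\fk=\g\oplus\g^*$ of $\fd$. The form $\kappa|_\fk+\frac12\kappa_\fk$ is the canonical pairing of $\g$ with $\g^*$. Since $\sum_\alpha[X_\alpha,\xi^\alpha]=0$, the modes of $\omega_\fk$ are
\begin{equation}\label{eq:Lk}
L^\fk(j)=\sum_\alpha\Big(\sum_{n<0}X_\alpha(n)\xi^\alpha(j-n)+\sum_{n\geq0}\xi^\alpha(j-n)X_\alpha(n)\Big).
\end{equation}
Moreover, the vector
\begin{equation}\label{eq:coset}
\omega_\fd-\omega_\fk=\frac12\sum_ia_i(-1)^2\vac-\frac14\sum_{\alpha,\beta}\tr_\h(X_\alpha X_\beta)\,\xi^\alpha(-1)\xi^\beta(-1)\vac
\end{equation}
commutes with the currents of $\fk$. Let $\widehat E^0$ be the generalized $0$-eigenspace of $L^\fk(0)$ in $\widehat E$, and let $\widehat E^+$ be the sum of its other generalized eigenspaces.

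\begin{lemma}\label{lem:split}
$\widehat E^0=\{w\mid\fk_{>0}w=0\}$ and $\widehat E^+=\fk_{<0}\widehat E$.
\end{lemma}
\begin{proof}
The operator $\sum_\alpha\xi^\alpha(0)X_\alpha(0)$ is nilpotent in each degree, because $\g^*\subset\fu$. It agrees with $L^\fk(0)$ on the vectors killed by $\fk_{>0}$, and also on $\widehat E/\fk_{<0}\widehat E$. Any nonzero generalized eigenvector of $L^\fk(0)$ is carried by a monomial in $\fk_{>0}$ to a nonzero vector killed by $\fk_{>0}$. So all eigenvalues of $L^\fk(0)$ lie in $\Z_{\geq0}$. Thus $\fk_{>0}\widehat E^0=0$ and $\fk_{<0}\widehat E\subset\widehat E^+$. The opposite inclusions follow from the first two sentences.
\end{proof}

Put $\cH(E)=\widehat E/\fk_{<0}\widehat E\cong\widehat E^0$, and let $V(\fn)\subset V^\kappa(\fd)$ be the subalgebra generated by $\fn$. By the Poincar\'e--Birkhoff--Witt theorem,
\[
\cH(E)\cong V(\fn)E\big/\g^*_{<0}V(\fn)E\cong S(\h_{<0})\otimes E .
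\]
Thus $\cH(E)$ is a $V(\fn)$-module. On it, $\xi(n)$ acts as $\delta_{n,0}(1\otimes\xi)$, and
\begin{equation}\label{eq:modes}
[a(m),b(n)]=\delta_{m+n,0}\big(m(a,b)+1\otimes[a,b]\big).
\end{equation}
In particular, there is a surjective vertex algebra homomorphism $p:V(\fn)\to\cH(\C)=H$.

The subalgebra $V(\fn)$ is stable under $\g_{\geq0}$ and killed by $\g^*_{\geq0}$, so it is stable under $L^\fk(0)$. As it surjects onto $\cH(\C)$, it contains $\widehat\C^0$. Hence $(\widehat\C^0)^G$ is the set of $G$-invariant vectors killed by $\fk_{\geq0}$. This is a vertex subalgebra of $V(\fn)$, and $p$ maps it isomorphically onto $V$. We denote the inverse by
\[
\iota:V\hookrightarrow V(\fn).
\]
The fields of $\iota V$ commute with $G$ and with the currents of $\fk$, and $\iota\omega$ is the vector \eqref{eq:coset}. We can now define the exact functor
\[
\cF(E)=\cH(E)^G\cong(\widehat E^0)^G,
\]
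with $V$ acting through $\iota$. If $\g^*E=0$, then the action of $V(\fn)$ factors through $p$. In particular,
\begin{equation}\label{eq:simple}
\cF(E(\lambda,\rho))\cong M(\lambda,\rho).
\end{equation}
By Proposition \ref{prop:cof}, $\cF$ takes values in $\cC$ and preserves lengths.

\subsection{The tensor structure}
Let $Z(E)\subset\widehat E$ be the space of $G$-invariant vectors killed by $\g_{\geq0}$, and put $Z^+(E)=Z(E)\cap\g_{<0}\widehat E$. Both spaces are stable under $\iota V$, $L(0)$ and $L(-1)$.

\begin{lemma}\label{lem:noghost}
$Z(E)=(\widehat E^0)^G\oplus Z^+(E)$, so that $\cF(E)=Z(E)/Z^+(E)$. On this quotient, the operators $L(0)$ and $L(-1)$ of $V^\kappa(\fd)$ agree with those of $V$.
\end{lemma}
\begin{proof}
For $j=0,-1$, the operator $L^\fk(j)=L(j)-(\iota\omega)_{(j+1)}$ preserves $Z(E)$. By \eqref{eq:Lk}, it maps $Z(E)$ into $Z^+(E)$. This proves the second assertion. It also gives $Z(E)=(\widehat E^0)^G\oplus(Z(E)\cap\widehat E^+)$. Since $L^\fk(0)$ is invertible on the second summand, that summand lies in $Z^+(E)$. The reverse inclusion holds by Lemma \ref{lem:split}.
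\end{proof}

\begin{theorem}\label{thm:functor}
$\cF:\cD\to\cC$ is a fully faithful braided monoidal functor that preserves twists.
\end{theorem}
\begin{proof}
For $w\in Z(E)$, the operator $\cY(w,x)$ commutes with $G$ and with the currents of $\g$. So it maps $Z(E')$ into $Z(E\otimes E')$, and $Z^+(E')$ into $Z^+(E\otimes E')$, coefficient by coefficient. By \eqref{eq:skew}, $\cY$ also maps $Z^+(E)\otimes Z(E')$ into $Z^+(E\otimes E')$. By Lemma \ref{lem:noghost}, it therefore descends to an intertwining operator of $V$-modules. We obtain natural maps
\[
J_{E,E'}:\cF(E)\boxtimes\cF(E')\to\cF(E\otimes E').
\]
The identities \eqref{eq:skew} and \eqref{eq:assoc} descend term by term. Comparing them with Theorem \ref{thm:MH}(2), we see that $\cF$ is a lax braided monoidal functor. It preserves twists since $L(0)=n+\frac12\widehat Q$ in degree $n$.

We next show that $J_{E,E'}$ is surjective. By exactness of $\cF$ and naturality, we may assume that $E$ is simple. Then $S=(\widehat E^0)^G$ is nonzero, so it generates $\widehat E$ by Proposition \ref{prop:affine}. By Lemma \ref{lem:surj}, the coefficients of $\cY(S,x)\widehat{E'}^{\,G}$ span $\widehat{E\otimes E'}^{\,G}$. Since $\g^*E=0$, the operators $\xi(0)$ kill $\widehat E^0\cong\cH(E)$. So $S$ is killed by $\fk_{\geq0}$, and $\cY(S,x)$ commutes with $L^\fk(0)$. Projecting onto the generalized $0$-eigenspaces gives surjectivity. By Lemma \ref{lem:galois}, all the $J_{E,E'}$ are isomorphisms.

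Since $\cD$ is rigid, it remains to show that the injection $\Hom_\cD(\C,E)\to\Hom_V(V,\cF(E))$ is onto. Let $w$ be the image of $\vac$ under a homomorphism $V\to\cF(E)$, so that $L(-1)w=L(0)w=0$. By \eqref{eq:coset}, the operator $L(-1)$ of $V$ acts on $\cH(E)$ as
\[
\sum_i\sum_{n\geq0}a_i(-n-1)a_i(n).
\]
On $M(1,\lambda)$ with $\lambda\neq0$ this operator is injective, because its leading term for the polynomial degree is multiplication by $\lambda(-1)$. Splitting off the direct summand of $E$ with nonzero generalized $\fz$-weights, we may thus assume that $\fz$ acts nilpotently on $E$. Then $Q$ is nilpotent, so $w$ has degree zero, that is, $w\in E^G$. Now $\sum_ia_i(-1)\otimes a_iw=0$ gives $\h w=0$. Hence $\fn w=0$, as required.
\end{proof}

\section{Classification of $C_1$-cofinite $M(1)^G$-modules}

In this section we fix a nonzero $W\in\cC$ and prove that it lies in the essential image of $\cF$.

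\subsection{The induced module and its monodromy}
The vertex algebra $H$ is a commutative algebra in the direct sum completion of $\cC$. Consider the induced module (cf. \cite{CKM})
\[
\tW=H\boxtimes W=\bigoplus_\rho\rho^*\otimes(H_\rho\boxtimes W).
\]
The group $G$ acts on $\tW$ through $H$, and $\tW^G=W$. We do not yet know that $\tW$ is lower bounded. The action $H\boxtimes\tW\to\tW$ corresponds to a $G$-equivariant $V$-intertwining operator $Y$ of type $\binom{\tW}{H\ \tW}$. It extends the action of $V$, the coefficients of $Y(H,x)W$ span $\tW$, and
\begin{equation}\label{eq:Hassoc}
Y(u,z_1)Y(v,z_2)=Y(Y_H(u,z_1-z_2)v,z_2)\qquad(z_1>z_2>z_1-z_2>0).
\end{equation}

\begin{lemma}\label{lem:monodromy}
There are a commutative subalgebra $R\subset\End_V(\tW)$ and an element $\bg\in G(R)$ with the following properties.
\begin{itemize}
\item[(1)] $R$ commutes with all $Y(v,x)$, and it is generated by the entries of $\bg$ acting on $R\otimes\h$.
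\item[(2)] If $Y$ is extended $R$-linearly to $R\otimes H$, then $Y(\bg v,e^{2\pi i}x)=Y(v,x)$.
\item[(3)] On $R\otimes\h$, the operator $\bg$ is annihilated by a nonzero complex polynomial.
\end{itemize}
\end{lemma}
\begin{proof}
By Corollary \ref{cor:RepG}, the multiplication map $H_\rho\boxtimes H\to\rho\otimes H$ is an isomorphism, as one sees by applying $(-\otimes\sigma)^G$ for all $\sigma$. So $Y$ induces isomorphisms $\beta_\rho:H_\rho\boxtimes\tW\to\rho\otimes\tW$. Let $\cM$ denote the double braiding, and put
\[
\bg_\rho=\beta_\rho\,\cM_{H_\rho,\tW}\,\beta_\rho^{-1}\in\End(\rho)\otimes\End_V(\tW).
\]
This is natural in $\rho$. If $P$ and $P'$ have trivial monodromy with each other, the hexagon axioms give, for any $N$,
\begin{align}
\cM_{P',P\boxtimes N}&=(c_{P,P'}\boxtimes1)(1_P\boxtimes\cM_{P',N})(c_{P,P'}\boxtimes1)^{-1},\label{eq:hex1}\\
\cM_{P\boxtimes P',N}&=\cM_{P,P'\boxtimes N}\,(1_P\boxtimes\cM_{P',N}).\label{eq:hex2}
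\end{align}
Take $P=H_\sigma$, $P'=H_\rho$ and $N=\tW$. Identify $P\boxtimes P'\boxtimes N$ with $\sigma\otimes\rho\otimes\tW$ by means of $\beta_\sigma(1\boxtimes\beta_\rho)$, which corresponds to $\beta_{\sigma\otimes\rho}$ under $P\boxtimes P'\cong H_{\sigma\otimes\rho}$. Then $c_{P,P'}$ becomes the flip, and $\cM_{P,P'\boxtimes N}$ becomes $\bg_\sigma$ by naturality. By \eqref{eq:hex1}, $1_P\boxtimes\cM_{P',N}$ becomes $\bg_\rho$. This last statement says that the entries of $\bg_\rho$ commute with $Y$. Naturality of $\cM$ shows that $\bg_\sigma$ and $\bg_\rho$ commute, and \eqref{eq:hex2} gives $\bg_{\sigma\otimes\rho}=\bg_\sigma\bg_\rho$.

So the entries of all the $\bg_\rho$ generate a commutative algebra $R$. By Tannaka duality, the $\bg_\rho$ come from an element $\bg\in G(R)$. As $G$ is closed in $\End(\h)$, the entries on $\h$ generate $R$. This proves (1).

The double braiding sends $\cY_\boxtimes(v,x)w$ to $\cY_\boxtimes(v,e^{2\pi i}x)w$. For an invariant vector $\sum_je_j\otimes v_j\in\rho\otimes H$, we get
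\[
\sum_je_j\otimes Y(v_j,e^{2\pi i}x)=\sum_j\bg e_j\otimes Y(v_j,x)=\sum_je_j\otimes Y(\bg^{-1}v_j,x),
\]
which is (2). Finally, by \eqref{eq:hex1}, $\bg_\h$ is conjugate to $1_H\boxtimes\cM_{H_\h,W}$. Since $\End_V(H_\h\boxtimes W)$ is finite dimensional, (3) follows.
\end{proof}

\subsection{Twisted Heisenberg modes}
For $m\in\C$, let $\h^{(m)}\subset R\otimes\h$ be the generalized eigenspace of $\bg$ with eigenvalue $e^{2\pi im}$, and let $P_m$ be the projection onto it. These depend only on $m+\Z$, and only finitely many cosets occur. On $\h^{(m)}$ we write $\bg=e^{2\pi i(m+\nu)}$. This defines an $R$-linear, nilpotent, skew-symmetric operator $\nu$ on $R\otimes\h$. The $R$-bilinear form pairs $\h^{(m)}$ perfectly with $\h^{(-m)}$, and $m+\nu$ is invertible for $m\neq0$.

For $a\in\h^{(m)}$, Lemma \ref{lem:monodromy}(2) shows that $Y(x^{m+\nu}a,x)$ involves only integral powers of $x$ and no logarithms. We define the \emph{mode}
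\[
a(m)=\Res_xY(x^{m+\nu}a,x).
\]
It lowers weights by $m$. For $a\in\h$, the mode $(P_ma)(m)$ is the coefficient of $x^{-m-1}(\log x)^0$ in $Y(a,x)$, so it depends $G$-equivariantly on $a$. The next identity is the logarithmic twisted Borcherds identity of \cite{Ba}, with coefficients in $R$.

\begin{lemma}\label{lem:borcherds}
For $a\in\h^{(m)}$, $v\in H$ and $n\in\Z$,
\begin{multline}\label{eq:borcherds}
\Res_{x_1}\Big((x_1-x)^nY(x_1^{m+\nu}a,x_1)Y(v,x)-(-x+x_1)^nY(v,x)Y(x_1^{m+\nu}a,x_1)\Big)\\
=\sum_{j\geq0}\frac1{j!}\,Y\big((\partial_x^jx^{m+\nu}a)_{(n+j)}v,\,x\big).
\end{multline}
In particular, for $b\in\h^{(m')}$,
\begin{equation}\label{eq:comm}
[a(m),b(m')]=\delta_{m+m',0}\,((m+\nu)a,b)\in R .
\end{equation}
\end{lemma}
\begin{proof}
Fix $z>0$, and consider a matrix coefficient $f(z_1)$ of $Y(z_1^{m+\nu}a,z_1)Y(v,z)$. It extends to a multivalued analytic function on $\C\setminus\{0,z\}$. For $|z_1|>z$ it is a Laurent series with at most a pole at $\infty$. By \eqref{eq:Hassoc}, it is meromorphic at $z_1=z$. The loops around $\infty$ and $z$ generate the fundamental group, so $f$ is single valued.

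By skew-symmetry in $H$ and \eqref{eq:Hassoc}, the expansion of $f$ for $|z_1|<z$ is the corresponding coefficient of $Y(v,z)Y(z_1^{m+\nu}a,z_1)$. This has at most a pole at $0$. Thus $f$ is rational, and \eqref{eq:borcherds} is the residue theorem for $(z_1-z)^nf(z_1)$. Taking $n=0$ and $v\in\h$ gives $[a(m),Y(v,x)]=((m+\nu)x^{m+\nu-1}a,v)$, which implies \eqref{eq:comm}.
\end{proof}

\subsection{A growth estimate}
Choose a finite dimensional graded subspace $T$ with $W=T+C_1(W)$. Let $F_k$ be the $R$-span of the vectors obtained from $T$ by applying at most $k$ modes, with $F_k=0$ for $k<0$.

Induction on the weight, using \eqref{eq:borcherds} with $n<0$, shows that the coefficients of $Y(v,x)$ map $F_k$ into $F_{k+\wt v}$ for homogeneous $v\in H$. Now $W$ is spanned by vectors $v^1_{(-1)}\cdots v^r_{(-1)}w$ with $v^i\in V$ homogeneous and $w\in T$. Hence $\tW=\bigcup_kF_k$, and there is a constant $k_0$ such that
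\begin{equation}\label{eq:growth}
W_{[h]}\subset F_{\lfloor\re h\rfloor+k_0}\qquad(h\in\C).
\end{equation}

Modes $a(m)$ with $\re m\gg0$ kill $T$, so they act locally nilpotently on $\tW$. Reordering modes by \eqref{eq:comm}, we also see:
\begin{itemize}
\item[$(*)$] The weights occurring in $F_k$ have real parts bounded below and bounded imaginary parts, and each weight space of $F_k$ is a finitely generated $R$-module.
\end{itemize}
We will test \eqref{eq:growth} against the quadratic operators
\[
q_m=\sum_i(P_{-m}a_i)(-m-1)\,(P_ma_i)(m).
\]

\begin{lemma}\label{lem:key}
Let $D$ be a finite sum of modes that acts locally nilpotently on $\tW$, and let $m\in\C$ and $u\in\tW$. Then there is a constant $k_1$ such that
\[
D^lq_m^ku\in F_{k-l+k_1}\qquad\text{for all }k,l\geq0.
\]
\end{lemma}
\begin{proof}
The operator $q=q_m$ commutes with $G$ and raises weights by one. So it preserves $W$, and \eqref{eq:growth} gives the case $l=0$ for $u\in T$. For a mode $b(n)$, the commutator $[q,b(n)]$ is a mode of index $n-1$, and it vanishes unless $n\in\{m+1,-m\}$. Hence $(\ad q)^3b(n)=0$, and
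\[
q^kb(n)u=\sum_{j\leq2}\binom kj\big((\ad q)^jb(n)\big)q^{k-j}u .
\]
So the case $l=0$ passes from $u$ to $b(n)u$, and therefore holds for all $u$.

Now choose $e$ with $D^{e+1}T=0$. Each application of $\ad D$ removes one factor from a product of modes. The Leibniz rule thus gives $D^lF_k\subset F_{k-l+2e}$, which completes the proof.
\end{proof}

\begin{proposition}\label{prop:finite}
The algebra $R$ is finite dimensional and local, and $\nu\in\fm\otimes\g$, where $\fm$ is its maximal ideal. The space $E$ of vectors killed by all $a(n)$ with $n>0$ is finite dimensional, and $\tW=S(\h_{<0})\otimes E$.
\end{proposition}
\begin{proof}
\emph{Step 1. Modes $a(m)$ with $\re m\geq0$ and $m\neq0$ act locally nilpotently. For each mode $a(0)$, every vector is killed by a monic polynomial in $a(0)$ with coefficients in $R$.}

We use descending induction in each coset of $\Z$. Let $\re m\geq0$, and assume that the modes of index $m+1$ act locally nilpotently. Let $K$ be their common kernel. For $b\in\h^{(m)}$, put $D=b(m+1)$ and $b'=(m+1+\nu)b$. Then $[D,q_m]=b'(m)$ and $[D,b'(m)]=0$. For homogeneous $u\in K$, Lemma \ref{lem:key} gives
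\[
k!\,b'(m)^ku=D^kq_m^ku\in F_{k_1}\qquad\text{for all }k .
\]
If $m\neq0$, the weight of this vector eventually leaves the range allowed by $(*)$, so $b'(m)^ku=0$ for large $k$. If $m=0$, all these vectors lie in a finitely generated module over the noetherian ring $R$, so a monic polynomial in $b'(0)$ kills $u$.

The mode $b'(m)$ commutes with the modes of index $m+1$, and these form a finitely generated $R$-module of commuting, locally nilpotent operators. So the conclusion extends from $K$ to $\tW$, by induction on the number of such modes needed to kill a vector. Since $b\mapsto b'$ is bijective, Step 1 follows.

\emph{Step 2. $\h^{(m)}=0$ for $m\notin\Z$.}

We may assume that $-1<\re m\leq0$ and $m\neq0$. For $a\in\h^{(-m)}$ and $b\in\h^{(m)}$, the modes $a(-m)$ and $b(m+1)$ commute, and they are locally nilpotent by Step 1. Let $D$ be their sum, and put $r=\frac12[D,[D,q_m]]\in R$. For $u\in\ker D$, Lemma \ref{lem:key} gives
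\[
(2k)!\,r^ku=D^{2k}q_m^ku\in F_{k_1-k},
\]
which is zero for large $k$. So $r$ is locally nilpotent on $\ker D$, and hence on $\tW$. Since $T$ generates $\tW$ under $R$ and the modes, $r$ is a nilpotent element of $R$. Polarizing in $a$ and $b$, we find that
\[
[a(-m),[b(m+1),q_m]]=\varepsilon\,\big((-m+\nu)a,(m+1+\nu)b\big)
\]
is nilpotent, where $\varepsilon=2$ if $m=-\frac12$ and $\varepsilon=1$ otherwise. Thus all values of the pairing between $\h^{(-m)}$ and $\h^{(m)}$ are nilpotent. In particular, so are the entries $(P_{-m}a_i,P_ma_j)$ of the idempotent matrix $P_m$. Hence $P_m=0$.

\emph{Step 3.} Now $\bg=e^{2\pi i\nu}$, and all modes have integral index. For $a,b\in\h$ and $n>0$, the operators $((n+\nu)^{-1}a)(n)$ and $b(-n)$ satisfy the canonical commutation relations over $\C$. By Step 1, every vector is killed by all sufficiently long products of positive modes. The Stone--von Neumann theorem (cf. \cite[Section 1.7]{FLM}) gives $\tW=S(\h_{<0})\otimes E$.

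The space $E\cong\tW/\h_{<0}\tW$ is a faithful $R$-module. It is generated under $R$ and the zero modes by the image of $U(\h_{>0})T$, hence by finitely many vectors $u_j$. As $[a(0),b(0)]\in R$, it is spanned over $R$ by the vectors $a_1(0)^{n_1}\cdots a_d(0)^{n_d}u_j$. By Step 1, $E$ is therefore a finitely generated $R$-module.

Let $\fm$ be any maximal ideal of $R$. Then $E/\fm E$ is finite dimensional, and it is nonzero by Nakayama's lemma. Taking the trace of $[a(0),b(0)]=(\nu a,b)$ on it gives $(\nu a,b)\in\fm$. So $\bg\equiv1\pmod\fm$. Since the entries of $\bg$ generate $R$, the ideal $\fm$ is unique. Hence $R$ is finite dimensional and local, and $E$ is finite dimensional. Finally, the kernel of $G(R)\to G(R/\fm)$ is $\exp(\fm\otimes\g)$, so $\nu\in\fm\otimes\g$.
\end{proof}

\subsection{Identification of the module}
Let $a\in\h$ act on $E$ by $a(0)$, and let $\xi\in\g^*$ act by $\langle\xi,\nu\rangle\in R$. By \eqref{eq:comm}, this is an action of $\fn$. It is $G$-equivariant, because the $a(0)$ are equivariant and $\h$ generates $\fn$. Thus $E\in\cD$.

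\begin{theorem}\label{thm:essential}
$W\cong\cF(E)$ as $V$-modules.
\end{theorem}
\begin{proof}
Comparing \eqref{eq:comm} with \eqref{eq:modes}, we see that the fields
\[
Y^\fn(a,x)=Y(x^\nu a,x),\qquad Y^\fn(\xi,x)=\langle\xi,\nu\rangle x^{-1}
\]
make $\tW$ a $G$-equivariant $V(\fn)$-module, isomorphic to $\cH(E)$. As $W=\tW^G$, it remains to show that $Y^\fn(\iota v,x)=Y(v,x)$ for $v\in V$. We do this by a gauge transformation.

Regard $\cK=R[x^{\pm1},\log x]$ as a commutative vertex algebra with derivation $\partial_x$. The $0$-th mode
\[
\delta=\sum_{n\geq0}\frac1{n!}(\partial_x^n\log x)\,\nu(n)
\]
of the element $(\log x)\nu\in\cK\otimes V^\kappa(\fd)$ is a derivation that preserves $\cK\otimes V(\fn)$. It is nilpotent because $\nu\in\fm\otimes\g$. Hence
\[
\psi=(1\otimes p)\,e^\delta:V(\fn)\to\cK\otimes H
\]
is a homomorphism of vertex algebras. We have $\delta a=(\log x)\nu a$ and $\delta\xi=(\log x)[\nu,\xi]+\langle\xi,\nu\rangle x^{-1}$. Using $[\nu,\nu]=0$, we get $\psi(a)=x^\nu a$ and $\psi(\xi)=\langle\xi,\nu\rangle x^{-1}$.

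Put $\mathcal E(f\otimes v)=f(x)Y(v,x)$ for $f\in\cK$ and $v\in H$. Identity \eqref{eq:borcherds} with $m=0$ says that the $n$-th product of the field $Y^\fn(a,x)$ with $\mathcal E(u)$ is $\mathcal E(\psi(a)_{(n)}u)$. The same statement for $\xi$ is immediate. By induction on the length of monomials, $Y^\fn=\mathcal E\circ\psi$ on $V(\fn)$. For $v\in V$ we have $\g_{\geq0}\iota v=0$, so $\delta\iota v=0$ and $\psi(\iota v)=1\otimes v$. This proves the theorem.
\end{proof}

\section{Tensor category structure on the category of $C_1$-cofinite $M(1)^G$-modules}

\subsection{Rigidity and fusion products}
Theorems \ref{thm:functor} and \ref{thm:essential} together prove Theorem \ref{thm:main}.

\begin{proof}[Proof of Theorem \ref{thm:fusion}]
Part (1) follows from Theorem \ref{thm:main}, \eqref{eq:simple} and Proposition \ref{prop:cof}.

Since $\cF$ is exact, every object of $\cC$ has finite length as a $V$-module, with composition factors $M(\lambda,\rho)$. Conversely, every such module is $C_1$-cofinite, because this property passes to extensions. As $M(\lambda,\rho)'\cong M(-\lambda,\rho^*)$, the category $\cC$ is closed under contragredients. It is ribbon because $\cD$ is. The natural isomorphisms $\Hom(N\boxtimes W,V)\cong\Hom(N,W')$ identify the dual of $W$ with $W'$. This proves (2).

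Part (3) is Mackey's formula for $E(\lambda,\rho)\otimes E(\mu,\sigma)$.

For (4), the category $\cD$ decomposes according to the $G$-orbits of generalized $\fz$-weights. Passing to the generalized weight space of $\lambda$ and subtracting the character $\lambda$, we reduce to extensions of $\rho$ by $\sigma$ among $G_\lambda$-equivariant $\fn$-modules. These split over $G_\lambda$, so they are classified by equivariant maps $\fn/[\fn,\fn]=\h\to\Hom(\rho,\sigma)$.
\end{proof}

\subsection{Comparison with the equivariantization}
For $M(1)^+$ in rank one, the category $\cC$ is an equivariantization of a category of $M(1)$-modules (\cite{ALY}). We can now say exactly when this description persists.

\begin{corollary}
The module $\cF(E)$ has trivial monodromy with $M(1)$ if and only if $\g^*E=0$. This holds for all $E\in\cD$ if and only if $G$ is finite. In that case, $\cC_1(M(1)^G)$ is the $G$-equivariantization of $\cC_1(M(1))$.
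\end{corollary}
\begin{proof}
For $\rho\in\Rep G$, the double braiding on $\rho\otimes E$ is the exponential of the nilpotent operator $2\pi i\sum_\alpha X_\alpha\otimes\xi^\alpha$. Taking $\rho=\h$ gives the first assertion.

Grade $U(\fn)$ by placing $\h$ in degree one and $\g^*$ in degree two. The quotient by the elements of degree at least three is an object of $\cD$, and $\g^*$ acts on it non-trivially whenever $\g\neq0$. If $G$ is finite, then $\cD$ is by definition the equivariantization of the Drinfeld category of the trivial group.
\end{proof}

\subsection{Orbifolds by arbitrary subgroups}\label{sec:sharp}
\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Write $U=H^\Gamma$. Theorem \ref{thm:fusion} gives (3)$\Rightarrow$(1).

Assume (1), and suppose that $I\subset U$ is a proper nonzero ideal. Then $N=U/I$ is a nonzero object of $\cC_1(U)$. Its evaluation morphism gives a nonzero intertwining operator $\cY$ of type $\binom{U}{N^*\,N}$. Let $0\neq u\in I$. Since $u$ acts as zero on $N$, weak commutativity gives $Y(u,x_1)\cY(N^*,x_2)N=0$. Hence $Y(u,x)v=0$ for some nonzero $v\in U$. This is impossible in the simple vertex operator algebra $H$. So (1)$\Rightarrow$(2).

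Assume (2). Let $G$ be the pointwise stabilizer of $U$ in $O=O(\h)$, so that $U=H^G$. By noetherianity, $G$ is the stabilizer of a vector in a finite dimensional $O$-module. So $O/G$ is a dense open orbit in an affine $O$-variety $\overline{O/G}$. Let $I$ be the ideal of $\C[O/G]$ generated by the regular functions on $\overline{O/G}$ that vanish on the boundary. It is nonzero and $O$-stable.

Evaluation at the identity coset gives a vertex algebra isomorphism $(H\otimes\C[O/G])^O\cong U$. Every irreducible $O$-module occurs in $H$. So $(H\otimes I)^O$ is a nonzero ideal of $U$, and it is proper if $I$ is. By (2), $I$ is the unit ideal. Thus finitely many functions with affine non-vanishing loci generate the unit ideal of $\C[O/G]$, and so $O/G$ is affine. By Matsushima's criterion, $G$ is reductive. This proves (3).
\end{proof}

\appendix
\section{Proof of Proposition \ref{prop:affine}}\label{app}

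We first show that every vector of $\widehat E$ killed by $\fd_{>0}$ lies in $E$. This concerns only the $\fd$-module structure, so we may assume that $\fz$ has a single generalized weight $\lambda$ on $E$. It then has the same generalized weight on $\widehat E$. On any finite dimensional $\fd$-module with this generalized weight, $Q-(\lambda,\lambda)$ is nilpotent. So $L(0)$ has generalized eigenvalue $n+\frac12(\lambda,\lambda)$ in degree $n$. On vectors killed by $\fd_{>0}$, it acts as the Casimir element $\frac12Q$ of the zero modes. Hence these vectors have degree $n=0$.

It follows that every nonzero submodule of $\widehat E$ meets $E$, which gives the first assertion of the proposition. It also follows that the natural map $\widehat E\to(\widehat{E^*})'$ is injective. Comparing graded dimensions, this map is an isomorphism.

Let $\fd\otimes\C[t^{\pm1},(t-1)^{-1}]$ act on $\widehat{E_3^*}\otimes\widehat{E_1}\otimes\widehat{E_2}$ by Laurent expansion at $\infty$, $1$ and $0$. By partial fractions, this module is induced from the $\fd$-module $E_3^*\otimes E_1\otimes E_2$. So its invariant functionals correspond to $\Hom_\fd(E_1\otimes E_2,E_3)$.

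Such a functional is a map from $\widehat{E_1}\otimes\widehat{E_2}$ to the algebraic completion of $\widehat{E_3}$ that satisfies the Jacobi identity at $z=1$ for the currents. Since the currents generate $V^\kappa(\fd)$, the identity holds for all of $V^\kappa(\fd)$ (\cite[Theorem 9.3.3]{FB}, whose proof does not use semisimplicity). These maps are exactly the values at $x=1$ of intertwining operators (\cite[Proposition 4.8]{HLZ}). Therefore, taking the degree zero component at $x=1$ gives a bijection
\[
\Big\{\text{intertwining operators of type }\tbinom{\widehat{E_3}}{\widehat{E_1}\ \widehat{E_2}}\Big\}\longrightarrow\Hom_\fd(E_1\otimes E_2,E_3).
\]

Let $\cY_{E,E'}$ correspond to the identity of $E\otimes E'$. By uniqueness, it is $G$-equivariant and natural for all $\fd$-homomorphisms, and $\cY_{\C,E'}$ is the module action. By $L(0)$-conjugation, the degree zero component of $\cY(e,x)e'$ is $x^\Omega(e\otimes e')$. So $\cY$ is surjective. The two sides of \eqref{eq:skew} have the same degree zero component, so they are equal.

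For \eqref{eq:assoc}, first take $w_j\in E_j$, and view the degree zero components of the product and the iterate as series with values in $\End(E_1\otimes E_2\otimes E_3)$. They commute with the action of $\fz$ on each factor. By $L(0)$-conjugation and naturality, they have the forms
\[
z_1^{\Omega_{12}+\Omega_{13}}z_2^{\Omega_{23}}\big(1+O(z_2/z_1)\big),\qquad
z_0^{\Omega_{12}}z_2^{\Omega_{13}+\Omega_{23}}\big(1+O(z_0/z_2)\big),
\]
where $z_0=z_1-z_2$. The Sugawara formula for $L(-1)$ and the Jacobi identity show that both satisfy the Knizhnik--Zamolodchikov equations
\[
\partial_{z_1}\varphi=\varphi\Big(\frac{\Omega_{12}}{z_1-z_2}+\frac{\Omega_{13}}{z_1}\Big),\qquad
\partial_{z_2}\varphi=\varphi\Big(\frac{\Omega_{12}}{z_2-z_1}+\frac{\Omega_{23}}{z_2}\Big).
\]
Put $z=z_2/z_1$ and remove the factor $z_1^{\Omega_{12}+\Omega_{13}+\Omega_{23}}z^{\Omega^\fz_{23}}(1-z)^{\Omega^\fz_{12}}$, which commutes with all $\Omega_{ij}$. What remains are formal solutions of \eqref{eq:KZ} at its regular singular points $0$ and $1$. They converge, and they equal $\Psi_0$ and $\Psi_1$ respectively. Since $\Phi\Psi_0=\Psi_1$, identity \eqref{eq:assoc} holds for these components.

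Finally, the Jacobi identity expresses an arbitrary matrix coefficient of the product, or of the iterate, as a finite combination of such components. The coefficients are the same rational functions in both cases. This proves convergence and \eqref{eq:assoc} in general. \qed

\begin{thebibliography}{CKM}

\bibitem[Abe]{Abe} T. Abe, Rationality of the vertex operator algebra $V_L^+$ for a positive definite even lattice $L$, \emph{Math. Z.} 249 (2005), 455--484.

\bibitem[ALY]{ALY} D. Adamovi\'c, X. Lin and J. Yang, Tensor category of $\Z_2$-orbifold of Heisenberg vertex operator algebra and its applications, arXiv:2604.12120.

\bibitem[Ba]{Ba} B. Bakalov, Twisted logarithmic modules of vertex algebras, \emph{Comm. Math. Phys.} 345 (2016), 355--383.

\bibitem[BS]{BS} B. Bakalov and M. Sullivan, Twisted logarithmic modules of lattice vertex algebras, arXiv:1708.08172.

\bibitem[CKM]{CKM} T. Creutzig, S. Kanade and R. McRae, Tensor categories for vertex operator superalgebra extensions, arXiv:1705.05017.

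\bibitem[CMR]{CMR} T. Creutzig, A. Milas and M. Rupert, Logarithmic link invariants of $\overline U{}_q^H(\mathfrak{sl}_2)$ and asymptotic dimensions of singlet vertex algebras, \emph{J. Pure Appl. Algebra} 222 (2018), 3224--3247.

\bibitem[DLM]{DLM} C. Dong, H. Li and G. Mason, Compact automorphism groups of vertex operator algebras, \emph{Int. Math. Res. Not.} (1996), no. 18, 913--921.

\bibitem[DN]{DN} C. Dong and K. Nagatomo, Classification of irreducible modules for the vertex operator algebra $M(1)^+$, \emph{J. Algebra} 216 (1999), 384--404.

\bibitem[Dr]{Dr} V. Drinfeld, Quasi-Hopf algebras, \emph{Leningrad Math. J.} 1 (1990), 1419--1457.

\bibitem[FL]{FL} B. Feigin and S. Lentner, Coupling a vertex algebra to a large center, arXiv:2504.12808.

\bibitem[FS]{FS} J. Figueroa-O'Farrill and S. Stanciu, Nonsemisimple Sugawara constructions, \emph{Phys. Lett. B} 327 (1994), 40--46.

\bibitem[FB]{FB} E. Frenkel and D. Ben-Zvi, \emph{Vertex Algebras and Algebraic Curves}, 2nd ed., Amer. Math. Soc., 2004.

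\bibitem[FLM]{FLM} I. Frenkel, J. Lepowsky and A. Meurman, \emph{Vertex Operator Algebras and the Monster}, Academic Press, 1988.

\bibitem[H1]{H1} Y.-Z. Huang, Differential equations and intertwining operators, \emph{Commun. Contemp. Math.} 7 (2005), 375--400.

\bibitem[H2]{H2} Y.-Z. Huang, $C_1$-cofiniteness and vertex tensor categories, arXiv:2509.20737.

\bibitem[HLZ]{HLZ} Y.-Z. Huang, J. Lepowsky and L. Zhang, Logarithmic tensor category theory, III: Intertwining maps and tensor product bifunctors, arXiv:1012.4197.

\bibitem[I]{I} T. Iwane, Connection-twisted modules and logarithmic twisted modules of vertex algebras, arXiv:2611.15148.

\bibitem[KL]{KL} D. Kazhdan and G. Lusztig, Tensor structures arising from affine Lie algebras, I--IV, \emph{J. Amer. Math. Soc.} 6 (1993) and 7 (1994).

\bibitem[Ki]{Ki} A. Kirillov, Jr., Modular categories and orbifold models II, arXiv:math/0110221.

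\bibitem[LL]{LL} J. Lepowsky and H. Li, \emph{Introduction to Vertex Operator Algebras and Their Representations}, Birkh\"auser, 2004.

\bibitem[L]{L} A. Linshaw, Invariant subalgebras of affine vertex algebras, \emph{Adv. Math.} 234 (2013), 61--84.

\bibitem[M1]{M1} R. McRae, On the tensor structure of modules for compact orbifold vertex operator algebras, \emph{Math. Z.} 296 (2020), 409--452.

\bibitem[M2]{M2} R. McRae, Twisted modules and $G$-equivariantization in logarithmic conformal field theory, \emph{Comm. Math. Phys.} 383 (2021), 1939--2019.

\bibitem[M3]{M3} R. McRae, Rigidity for pivotal braided r-categories of moderate growth and applications to vertex operator algebras, arXiv:2611.17732.

\bibitem[MN]{MN} R. McRae and C. Negron, Cocompletions for non-abelian vertex tensor categories, arXiv:2606.07987.

\bibitem[MR]{MR} A. Medina and Ph. Revoy, Alg\`ebres de Lie et produit scalaire invariant, \emph{Ann. Sci. \'Ecole Norm. Sup.} 18 (1985), 553--561.

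\bibitem[Miy]{Miy} M. Miyamoto, $C_1$-cofiniteness and fusion products for vertex operator algebras, in \emph{Conformal Field Theories and Tensor Categories}, Springer, 2014, 271--279.

\bibitem[NW]{NW} C. Nappi and E. Witten, Wess--Zumino--Witten model based on a nonsemisimple group, \emph{Phys. Rev. Lett.} 71 (1993), 3751--3753.

\bibitem[R]{R} A. Riesen, Associated varieties of finite-group orbifolds, arXiv:2611.03611.

\bibitem[Sch]{Sch} H.-J. Schneider, Principal homogeneous spaces for arbitrary Hopf algebras, \emph{Israel J. Math.} 72 (1990), 167--195.

\bibitem[W]{W} H. Weyl, \emph{The Classical Groups: Their Invariants and Representations}, Princeton Univ. Press, 1946.

\end{thebibliography}

\end{document}
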